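\documentclass[12pt,a4paper]{amsart}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\house}[1]{\overline{\left|#1\right|}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Norm}

\usepackage{hyperref}

\title{Euler's factorial series modulo factorials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda_v$ be the $v$-adic value of a non-zero linear form, of height at most $H$, in $1$ and the values of Euler's series $\sum_{n\ge0} n!t^n$ at $m$ distinct non-zero algebraic integers. Sepp\"al\"a found a prime $p\ll\log H/\log\log H$ and a valuation $v|p$ with $\|\Lambda_v\|_v>H^{-(m+1)-o(1)}$. We replace this bound by $\exp(-(\log H)^{o(1)})$. More generally, for each $\theta\in\,]0,1]$ we obtain the bound $\exp(-(\log H)^{1-\theta+o(1)})$ at a prime $p\le(\log H)^\theta$, which may be taken from any prescribed reduced residue class. The exponent $1-\theta$ is optimal. These results hold for polynomials of any fixed degree. They follow from an estimate for the greatest common divisor of the form and $N!$, uniform in $H$ and $N$, whose leading constant is best possible for linear forms.
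\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a number field with ring of integers $\Z_\K$. At a point $\alpha\in\Z_\K$, Euler's factorial series
$$
F(t)=\sum_{n=0}^\infty n!t^n
$$
has a sum $F_v(\alpha)$ in every non-Archimedean completion $\K_v$. For $\alpha\ne0$ these sums are expected to be transcendental, but even the irrationality of $F_p(1)$ is open for every prime $p$ (see \cite{EMS2023}). One therefore considers
$$
\Lambda_v=\lambda_0+\lambda_1F_v(\alpha_1)+\ldots+\lambda_mF_v(\alpha_m)
$$
for many valuations $v$ at once. Here $\alpha_1,\ldots,\alpha_m\in\Z_\K$ are distinct and non-zero, and $(\lambda_0,\ldots,\lambda_m)\in\Z_\K^{m+1}$ is a non-zero vector of height at most $H$.

Chirski\u\i's work on global relations between $F$-series \cite{Chirskii1989,Chirskii1990} shows that $\Lambda_v$ cannot vanish for all $v$. Bertrand, Chirski\u\i, and Yebbou \cite{BCY} located a suitable prime effectively and gave a lower bound of the form $H^{-(m+1)-o(1)}$. Explicit Pad\'e approximations were applied to such questions by Matala-aho and Zudilin \cite{MZ} and by V\"a\"an\"anen \cite{Vaananen}. The closest predecessor of the present paper is the work of Sepp\"al\"a \cite{Seppala}. She proved that for large $H$ there are a prime $p$ and a valuation $v|p$ with
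\begin{equation}\label{old}
\log\frac{\log H}{\log\log H}<p<\frac{17m\log H}{\log\log H},\qquad
\|\Lambda_v\|_v>H^{-(m+1)-114m^2\frac{\log\log\log H}{\log\log H}}.
\end{equation}
Extending \cite{EMS2019}, she also showed that $\Lambda_v\ne0$ somewhere above any union of residue classes of primes of density greater than $\frac m{m+1}$. For $\K=\Q$ and density $\frac{m+\eta}{m+1}$, $0<\eta<1$, Paloj\"arvi \cite{Palojarvi} obtained the lower bound $H^{-m/\eta-1-o(1)}$ under the generalised Riemann hypothesis. David, Hirata-Kohno, and Kawashima \cite{DHK} proved non-vanishing for general hypergeometric series at a prime exceeding a small fixed power of $\log H$.

Our first main result, Theorem \ref{gcdthm}, bounds the greatest common divisor of $(\Lambda_v)_v$ and $N!$. The Pad\'e approximations of \cite{Seppala} bound its logarithm by the arithmetic mean of $(m+1)\log H$ and $m$ copies of $\log N!$. This is the origin of the threshold $\frac m{m+1}$. We prove that the geometric mean of the same numbers is already a bound, up to smaller terms.

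The second main result, Theorem \ref{lowerthm}, improves the lower bound in \eqref{old} to
$$
\|\Lambda_v\|_v>\exp\left(-(\log H)^{o(1)}\right),
$$
for all valuations above a suitable prime of the same interval. It also applies to much smaller primes, and Proposition \ref{optimal} shows that the logarithm of the bound is optimal up to a factor $(\log H)^{o(1)}$. Both theorems hold for polynomials in the numbers $F_v(\alpha_i)$. Our constants are effective, but unlike those of \cite{Seppala} they are not computed.

The method is that of Siegel and Shidlovskii \cite{Shidlovskii}, which was adapted to $F$-series in \cite{Chirskii1990,BCY}. Passing to monomials of high degree is Siegel's idea. We impose vanishing conditions on a whole family of remainders, in the spirit of Chudnovsky's graded Pad\'e approximations \cite{Chudnovsky} (see Fischler and Rivoal \cite{FR}), with weighted orders as in the Thue--Siegel method. The zero estimate must be uniform in the degree, and we prove it directly.

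Section \ref{sec:results} contains the statements and an outline of the proofs. Section \ref{sec:cor} gives applications to almost all primes, to Kurepa's left factorial, to the Fibonacci numbers, and to primes in a single residue class.

\section{Preliminaries: Number fields and valuations}

\subsection{Normalisation}

We use the normalisation of \cite{Seppala}. Put $\kappa=[\K:\Q]$, and let $V_0$ and $V_\infty$ be the sets of non-Archimedean and Archimedean valuations of $\K$. If $|\cdot|_v$ extends $|\cdot|_p$, where $p$ is a prime or $\infty$, then
$$
\|x\|_v=|x|_v^{\kappa_v/\kappa},\qquad\kappa_v=[\K_v:\Q_p].
$$
For a non-zero ideal $\mathfrak a$ of $\Z_\K$ write $\Nm\mathfrak a=\#(\Z_\K/\mathfrak a)$. For $x,x'\in\Z_\K$, $x\ne0$, we have
\begin{equation}\label{norms}
\prod_{v\in V_\infty}\|x\|_v=\Nm(x)^{1/\kappa},\qquad
\prod_{v\in V_0}\max\{\|x\|_v,\|x'\|_v\}=\Nm(x,x')^{-1/\kappa}.
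\end{equation}

Let $Y=(Y_1,\ldots,Y_m)$ and $\partial_i=\partial/\partial Y_i$. The letters $\beta,\gamma$ denote elements of $\Z_{\ge0}^m$, and $|\beta|=\beta_1+\ldots+\beta_m$. The height of a non-zero polynomial $\Phi=\sum_\gamma\lambda_\gamma Y^\gamma\in\Z_\K[Y]$ is
$$
H(\Phi)=\prod_{v\in V_\infty}\max_\gamma\|\lambda_\gamma\|_v\ge1.
$$
The house $\house{x}$ of $x\in\K$ is the largest modulus of a conjugate of $x$. The house of a polynomial is the largest house of a coefficient.

\subsection{Two classical tools}

The first is Siegel's lemma \cite[Chapter I, \S2]{Lang}.

\begin{lemma}\label{siegel}
There is a constant $c_0=c_0(\K)\ge1$ with the following property. A system of $E\ge1$ homogeneous linear equations in $M>E$ unknowns, with coefficients in $\Z_\K$ of house at most $B_0\ge1$, has a non-zero solution in $\Z_\K^M$ whose entries have house at most $c_0(c_0MB_0)^{E/(M-E)}$.
\end{lemma}

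The second consists of the estimates of Chebyshev and Mertens: for $x\ge1$,
\begin{equation}\label{mertens}
\sum_{p\le x}\log p\le x\log4,\qquad\sum_{p\le x}\frac{\log p}p=\log x+O(1).
\end{equation}

\section{Results}\label{sec:results}

Fix integers $m,d\ge1$ and distinct non-zero $\alpha_1,\ldots,\alpha_m\in\Z_\K$. Throughout, $\Phi\in\Z_\K[Y]$ is a non-zero polynomial of total degree at most $d$, the real number $H$ satisfies $H\ge H(\Phi)$, and
$$
\Lambda_v=\Phi\bigl(F_v(\alpha_1),\ldots,F_v(\alpha_m)\bigr),\qquad v\in V_0.
$$
All constants, including implied ones, may depend on $\K$, $\alpha_1,\ldots,\alpha_m$, and $d$. Any further dependence is indicated. In particular, they do not depend on $\Phi$ or $H$.

For a positive integer $N$ put
$$
G_N=\prod_{v\in V_0}\max\{\|\Lambda_v\|_v,\|N!\|_v\}^{-1},\qquad
\xi_i=\sum_{l=0}^{N-1}l!\alpha_i^l,\qquad\xi=(\xi_1,\ldots,\xi_m).
$$
Since $\Lambda_v\equiv\Phi(\xi)\pmod{N!}$, formula \eqref{norms} gives
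\begin{equation}\label{Gnorm}
G_N=\Nm\bigl(N!,\Phi(\xi)\bigr)^{1/\kappa}\le N!.
\end{equation}
Thus $G_N=\gcd(N!,\Phi(\xi))$ when $\K=\Q$.

\begin{theorem}\label{gcdthm}
For every $\varepsilon>0$ there is an effective constant $C_\varepsilon$ such that, for all $N\ge3$,
$$
(\log G_N)^{m+1}\le\bigl((m+1+\varepsilon)d^m\log H+C_\varepsilon N\log\log N\bigr)(N\log N)^m.
$$
\end{theorem}

\begin{remark}
For $d=1$, the estimates of \cite[Section 7]{Seppala} with $l=\lceil N/(m+1)\rceil$ lead to
\begin{equation}\label{padebound}
\log G_N\le\log H+\frac m{m+1}N\log N+O(N).
\end{equation}
However small $H$ is, this does not exclude a common divisor of size $N!^{m/(m+1)}$. Theorem \ref{gcdthm} gives $G_N=N!^{o(1)}$ whenever $H=N!^{o(1)}$.
\end{remark}

For $X\ge16$ define
$$
\psi(X)=(\log X)^{\frac m{m+1}}(\log\log X)^{\frac1{m+1}}.
$$

\begin{theorem}\label{lowerthm}
There is an effective constant $C>0$ with the following property. Let $\log H\ge16$ and put $\Psi=\exp(C\psi(\log H))$. For every $x$ with $\Psi\le x\le\log H$ there is a prime $p\in\,]x/\Psi,x]$ such that
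$$
\|\Lambda_v\|_v>H^{-\Psi/x}\qquad\text{for all }v|p.
$$
\end{theorem}

Note that $\Psi=(\log H)^{o(1)}$. For large $H$ the choice $x=\log H/\log\log H$ gives a prime in the interval of \eqref{old}, with
$$
\|\Lambda_v\|_v>\exp(-\Psi\log\log H)=\exp\left(-(\log H)^{o(1)}\right).
$$
The choice $x=(\log H)^\theta$ gives the bound stated in the abstract. The choice $x=\Psi$ shows that $\Lambda_v\ne0$ already above some prime $p\le(\log H)^{o(1)}$.

\begin{proposition}\label{optimal}
Let $d=1$.
\begin{enumerate}
\item[(i)] Theorem \ref{gcdthm} becomes false if $m+1+\varepsilon$ is replaced by a number smaller than $m+1$.
\item[(ii)] For all large $H$ and all $x\in[2,\frac12\log H]$ there is a non-zero $\Phi$ with $H(\Phi)\le H$ such that $\|\Lambda_v\|_v\le H^{-1/(6\kappa x)}$ for all $p\le x$ and all $v|p$.
\end{enumerate}
\end{proposition}

\begin{remark}
For linear forms one may expect that $\log G_N\le(m+1+\varepsilon)\log H+o(N)$. This would imply the irrationality of $F_p(1)$ for every $p$, and it is not proved here. For common divisors of size $N!^\delta$, Theorem \ref{gcdthm} gives the coefficient $(m+1)/\delta^m$, which is the expected one only at $\delta=1$. Our results say nothing about a prescribed prime, and they do not produce a valuation at which $\Lambda_v$ is a unit.
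\end{remark}

Let us outline the proofs. Put $y_i(t)=tF(\alpha_it)$ and $y=(y_1,\ldots,y_m)$. We fix a large integer $a$ and construct a polynomial $P(t,Y)$, of degree about $aT$ in $Y$, such that
$$
P(t,y(t)+u)\in(t^N,u_1,\ldots,u_m)^a.
$$
Here $T\ge1$ is a free parameter. Differentiating $P$ along the differential equation of $y$ and setting $t=1$ gives polynomials $Q_j(Y)$. Apart from a small factor of $N!$, they lie in the ideal $(N!,Y_1-\xi_1,\ldots,Y_m-\xi_m)^a$.

A zero estimate shows that many of the $Q_j$ with small indices are linearly independent. We combine them with the multiples $Y^\gamma\Phi$ to form a non-zero determinant. Its norm is at least a high power of $G_N$, again apart from a small factor. Comparison with its Archimedean size gives, roughly,
$$
\log G_N\le T^m\log H+\frac{dm}{m+1}\cdot\frac{N\log N}T+O(T^mN\log2T).
$$
For $T=d=1$ this is \eqref{padebound}, and the best choice of $T$ gives Theorem \ref{gcdthm}. Theorem \ref{lowerthm} follows because each prime at which $\Lambda_v$ is small contributes to $G_N$.

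\section{Graded Pad\'e approximations}\label{sec:pade}

In Sections \ref{sec:pade}--\ref{sec:det}, the positive integers $a,k,n,N$ satisfy
\begin{equation}\label{params}
k\ge a-1\ge d,\qquad nr>E,\qquad\text{where}\quad r=\binom{k+m}m,\quad E=N\binom{a+m}{m+1}.
\end{equation}
Thus $r$ is the number of monomials in $Y$ of degree at most $k$. We shall repeatedly use the identity
\begin{equation}\label{count}
\sum_{|\beta|<a}(a-|\beta|)=\sum_{j=0}^{a-1}\binom{j+m}m=\binom{a+m}{m+1}.
\end{equation}

\subsection{Products of factorials}

For $s\ge0$ put
$$
\Pi_s=\prod_pp^{\max\{0,\lfloor s/p\rfloor-k\}}.
$$
Comparing exponents shows that
\begin{equation}\label{Pidiv}
\Pi_s\mid s!,\qquad\Pi_s\mid\Pi_{s+1},\qquad\Pi_s^h\mid\Pi_{hs}\quad(h\in\Z_{\ge1}).
\end{equation}

\begin{lemma}\label{Pilemma}
\begin{enumerate}
\item[(i)] We have $s!/\Pi_s\le(c_1k)^s$ with an absolute constant $c_1\ge1$.
\item[(ii)] If $0\le j\le k$ and the non-negative integers $l,l_1,\ldots,l_j$ satisfy $l+(l_1+1)+\ldots+(l_j+1)=s$, then $\Pi_s$ divides $l!\,l_1!\cdots l_j!$.
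\end{enumerate}
\end{lemma}

\begin{proof}
The exponent of $p$ in $s!/\Pi_s$ is at most $\min\{k,s/p\}+s/(p(p-1))$, and it is zero for $p>s$. By \eqref{mertens},
$$
\log\frac{s!}{\Pi_s}\le k\sum_{p\le s/k}\log p+s\sum_{s/k<p\le s}\frac{\log p}p+O(s)\le s\log k+O(s).
$$
This is (i). The exponent of $p$ in $x!$ is at least $\lfloor x/p\rfloor\ge(x+1)/p-1$. Its exponent in $l!\,l_1!\cdots l_j!$ is therefore at least $(s+1)/p-j-1>\lfloor s/p\rfloor-k-1$. Being an integer, it is at least $\lfloor s/p\rfloor-k$.
\end{proof}

\subsection{The auxiliary polynomial}

We regard $y_i(t)=\sum_{l\ge0}l!\alpha_i^lt^{l+1}$ as a formal power series, and $u=(u_1,\ldots,u_m)$ as a vector of indeterminates.

\begin{lemma}\label{auxiliary}
There is a non-zero polynomial
$$
P(t,Y)=\sum_{l=0}^{n-1}\sum_{|\gamma|\le k}x_{l,\gamma}\,l!\,t^lY^\gamma,\qquad x_{l,\gamma}\in\Z_\K,
$$
such that, with a constant $c_2$,
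\begin{equation}\label{Bdef}
\house{x_{l,\gamma}}\le B:=c_0\left(c_0nr2^k(c_2k)^{aN}\right)^{E/(nr-E)},
\end{equation}
and the coefficients in $P(t,y+u)=\sum_\beta R_\beta(t)u^\beta$ satisfy
\begin{equation}\label{remainders}
R_\beta\in\left(\Pi_Nt^N\right)^{a-|\beta|}\Z_\K[[t]]\qquad\text{for }|\beta|<a.
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $t^s$ in $R_\beta$ is a linear form in the $nr$ unknowns $x_{l,\gamma}$. The unknown $x_{l,\gamma}$ occurs only if $\gamma_i\ge\beta_i$ for all $i$. Writing $y^{\gamma-\beta}=y_{i_1}\cdots y_{i_j}$, where $j\le k$, we find that its coefficient is
$$
\prod_{i=1}^m\binom{\gamma_i}{\beta_i}\sum_{l+(l_1+1)+\ldots+(l_j+1)=s}l!\,l_1!\cdots l_j!\,\alpha_{i_1}^{l_1}\cdots\alpha_{i_j}^{l_j}.
$$
By Lemma \ref{Pilemma}(ii) this lies in $\Pi_s\Z_\K$. The product of binomial coefficients is at most $2^k$, the sum over $l_1,\ldots,l_j$ has at most $2^s$ terms, and $l!\,l_1!\cdots l_j!\le s!$. After division by $\Pi_s$, the house is thus at most $2^k(c_2k)^s$, where $c_2=2c_1\max_i\house{\alpha_i}$.

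We require the coefficient of $t^s$ in $R_\beta$ to vanish for $|\beta|<a$ and $0\le s<N(a-|\beta|)$. By \eqref{count} these are $E$ equations. Divide each by its $\Pi_s$ and apply Lemma \ref{siegel}. This gives a non-zero solution satisfying \eqref{Bdef}. For $s\ge N(a-|\beta|)$, the coefficient of $t^s$ in $R_\beta$ is divisible by $\Pi_s$, hence by $\Pi_N^{a-|\beta|}$ because of \eqref{Pidiv}.
\end{proof}

\subsection{Derivatives}

The series $y_i$ satisfy
\begin{equation}\label{ode}
t^2y_i'=\frac{y_i-t}{\alpha_i},\qquad i=1,\ldots,m.
\end{equation}
Fix a positive integer $A$ with $A/\alpha_i\in\Z_\K$ for all $i$, and define
$$
D=A\left(t^2\frac\partial{\partial t}+\sum_{i=1}^m\frac{Y_i-t}{\alpha_i}\,\partial_i\right),\qquad P_j=D^jP,\qquad Q_j(Y)=P_j(1,Y).
$$
Then $P_j\in\Z_\K[t,Y]$ has degree at most $n-1+j$ in $t$ and total degree at most $k$ in $Y$. Write $P_j(t,y+u)=\sum_\beta R_{j,\beta}(t)u^\beta$.

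\begin{lemma}\label{derivatives}
For every $j\ge0$, the series $R_{j,\beta}$ satisfy \eqref{remainders}, and $Q_j$ belongs to the ideal $(\Pi_N,Y_1-\xi_1,\ldots,Y_m-\xi_m)^a$ of $\Z_\K[Y]$.
\end{lemma}

\begin{proof}
The chain rule and \eqref{ode} give
$$
R_{j+1,\beta}=At^2R_{j,\beta}'+\left(\sum_{i=1}^m\frac{A\beta_i}{\alpha_i}\right)R_{j,\beta},
$$
so the first claim follows by induction. In particular, $P_j(t,y+u)$ lies in the ideal $(\Pi_N,u_1,\ldots,u_m)^a$ of $\Z_\K[[t]][u]$.

Let $z_i(t)=\sum_{l<N}l!\alpha_i^lt^{l+1}$. The coefficients of $z_i-y_i$ are divisible by $N!$, hence by $\Pi_N$. The substitution $u\mapsto u+z-y$ therefore preserves this ideal. Consequently, for $|\beta|<a$, the coefficient of $u^\beta$ in the polynomial $P_j(t,z(t)+u)$ lies in $\Pi_N^{a-|\beta|}\Z_\K[t]$. Now set $t=1$ and use $z(1)=\xi$.
\end{proof}

\section{Polynomial and product formula}

The next lemma replaces the usual application of the product formula to one non-zero linear combination. Put
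$$
r'=\binom{k-d+m}m,\qquad b=\binom{a+m-1}m.
$$

\begin{lemma}\label{index}
Let $\mathcal J\subset\Z_{\ge0}$ be a finite set such that the $\K$-span of the $Q_j$, $j\in\mathcal J$, contains all polynomials of degree less than $a$. Then there is a subset $S\subseteq\mathcal J$ with $\#S\le r-r'$ such that
$$
\left(\frac{G_N}{(c_1k)^N}\right)^b\le r!\,H^{r'}\prod_{j\in S}\house{Q_j}.
$$
\end{lemma}

\begin{proof}
Let $\mathfrak q$ be the ideal $(\Pi_N,\Phi(\xi))$ of $\Z_\K$. The ideal $(N!,\Phi(\xi))$ contains $(N!/\Pi_N)\mathfrak q$. Hence, by \eqref{Gnorm} and Lemma \ref{Pilemma}(i),
\begin{equation}\label{Gq}
G_N\le(c_1k)^N(\Nm\mathfrak q)^{1/\kappa}.
\end{equation}

Write $\mathcal R=\Z_\K[Y]$, and let $I$ be the ideal of $\mathcal R$ generated by $\mathfrak q$ and the $Y_i-\xi_i$. Then $\Phi\in I$, and $Q_j\in I^a$ by Lemma \ref{derivatives}. A polynomial lies in $I^h$ exactly when, for all $|\beta|<h$, its coefficient of $(Y-\xi)^\beta$ lies in $\mathfrak q^{h-|\beta|}$. By \eqref{count},
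$$
\#(\mathcal R/I^h)=(\Nm\mathfrak q)^{\binom{h+m}{m+1}}.
$$
The group $\mathcal C=\mathcal R/(I^a+\Phi\mathcal R)$ is the cokernel of the map $\mathcal R/I^{a-1}\to\mathcal R/I^a$ given by multiplication by $\Phi$. It follows that
\begin{equation}\label{coker}
\#\mathcal C\ge(\Nm\mathfrak q)^{\binom{a+m}{m+1}-\binom{a+m-1}{m+1}}=(\Nm\mathfrak q)^b.
\end{equation}

The $r'$ polynomials $Y^\gamma\Phi$, $|\gamma|\le k-d$, are linearly independent. Let $\mathcal W$ be the $\K$-space spanned by them and the $Q_j$, $j\in\mathcal J$. Complete the $Y^\gamma\Phi$ to a basis of $\mathcal W$ by polynomials $Q_j$, $j\in S\subseteq\mathcal J$. Since $\dim\mathcal W\le r$, we have $\#S\le r-r'$. Let $\mathcal M$ be the $\Z_\K$-module generated by this basis, and put $\mathcal M'=\mathcal W\cap\mathcal R$.

The module $\mathcal M'$ contains every element of $\mathcal R$ of degree less than $a$, so it maps onto $\mathcal C$. The module $\mathcal M$ maps to zero. Hence $\#\mathcal C\le[\mathcal M':\mathcal M]$.

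Choose a non-zero maximal minor $W$ of the coefficient matrix of our basis. Projection onto the corresponding coefficients embeds $\mathcal M'$ in $\Z_\K^{\dim\mathcal W}$, where the image of $\mathcal M$ has index $\Nm(W)$. Thus $[\mathcal M':\mathcal M]\le\Nm(W)$. By \eqref{coker}, \eqref{norms}, and expansion of the determinant in each complex embedding,
$$
(\Nm\mathfrak q)^{b/\kappa}\le\prod_{v\in V_\infty}\|W\|_v\le r!\,H^{r'}\prod_{j\in S}\house{Q_j}.
$$
Together with \eqref{Gq} this proves the lemma.
\end{proof}

It remains to find an admissible set $\mathcal J$ whose elements have a small sum.

\section{Determinant}\label{sec:det}

\begin{lemma}\label{stable}
Let $\mathcal U$ be a $\K(t)$-subspace of the space of polynomials in $\K(t)[Y]$ of degree at most $k$. If $D\mathcal U\subseteq\mathcal U$, then $\partial_i\mathcal U\subseteq\mathcal U$ for $i=1,\ldots,m$.
\end{lemma}

\begin{proof}
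Embed $\K$ in $\C$. Let the entries of the column vector $\mathbf Z(t,Y)$ form a basis of $\mathcal U$, so that $D\mathbf Z=M\mathbf Z$ for a matrix $M$ over $\K(t)$. Let $t_0>0$ exceed the moduli of all finite poles of $M$ and $\mathbf Z$.

For $\zeta\in\C^m$, let $\eta(t)$ be the analytic solution of the system \eqref{ode} with $\eta(t_0)=\zeta$. We have
$$
\left(\eta_ie^{1/(\alpha_it)}\right)'=-\frac{e^{1/(\alpha_it)}}{\alpha_it}.
$$
By the residue theorem, continuation once around the circle $|t|=t_0$ changes the value of $\eta$ at $t_0$ to $\zeta+\tau$, where
$$
\tau_i=-\frac{2\pi\sqrt{-1}}{\alpha_i}\,e^{-1/(\alpha_it_0)}.
$$
The vector $\mathbf z(t)=\mathbf Z(t,\eta(t))$ solves the linear system $At^2\mathbf z'=M\mathbf z$, which does not involve $\zeta$. If $M_0$ is its monodromy matrix along the circle, then
$$
\mathbf Z(t_0,\zeta+\tau)=M_0\mathbf Z(t_0,\zeta)\qquad\text{for all }\zeta\in\C^m.
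$$
So the $\C$-span of the entries of $\mathbf Z(t_0,Y)$ is invariant under translation by $\tau$. On polynomials of degree at most $k$ this translation is unipotent, and its logarithm $\sum_i\tau_i\partial_i$ is a polynomial in it. The span is therefore invariant under $\sum_i\tau_i\partial_i$.

Let $Z$ be an entry of $\mathbf Z$, and let $\ell$ be a $\K(t)$-linear form on the polynomials of degree at most $k$ which vanishes on $\mathcal U$. We have shown that
$$
\sum_{i=1}^m\alpha_i^{-1}e^{-1/(\alpha_it)}\,\ell(\partial_iZ)=0
$$
for all large real $t$, and hence identically. The $\alpha_i$ are distinct, so the functions $e^{-x/\alpha_i}$ are linearly independent over $\C(x)$. Thus $\ell(\partial_iZ)=0$ for every $i$. As $\ell$ was arbitrary, $\partial_iZ\in\mathcal U$.
\end{proof}

A set $\Sigma\subseteq\Z_{\ge0}^m$ is a \emph{lower set} if $\gamma\in\Sigma$ and $\beta_i\le\gamma_i$ for all $i$ imply $\beta\in\Sigma$. The next lemma combines a classical double count with Chebyshev's sum identity.

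\begin{lemma}\label{lowerset}
If $\Sigma\subseteq\{\beta:|\beta|\le k\}$ is a lower set with $\rho\ge1$ elements, then
$$
\sum_{\beta\in\Sigma}\max\{0,a-|\beta|\}\ge\frac\rho r\binom{a+m}{m+1}+\frac{r-\rho}r.
$$
\end{lemma}

\begin{proof}
Let $\Sigma_j=\{\beta\in\Sigma:|\beta|=j\}$, and put
$$
s_j=\binom{j+m-1}{m-1},\qquad\sigma_j=\frac{\#\Sigma_j}{s_j},\qquad w_j=\max\{0,a-j\}.
$$
Lowering a positive coordinate of an element of $\Sigma_{j+1}$ by one gives an element of $\Sigma_j$. Hence
$$
(j+1)\#\Sigma_{j+1}=\sum_{\gamma\in\Sigma_{j+1}}\sum_{i=1}^m\gamma_i\le\sum_{\beta\in\Sigma_j}\sum_{i=1}^m(\beta_i+1)=(j+m)\#\Sigma_j.
$$
Since $(j+1)s_{j+1}=(j+m)s_j$, we get $1=\sigma_0\ge\sigma_1\ge\ldots\ge\sigma_k$. By \eqref{count} and $k\ge a-1$,
$$
r\sum_{j=0}^ks_j\sigma_jw_j-\rho\binom{a+m}{m+1}=\sum_{0\le i<j\le k}s_is_j(\sigma_i-\sigma_j)(w_i-w_j).
$$
All terms on the right are non-negative. Those with $i=0$ contribute at least $\sum_{j=1}^ks_j(1-\sigma_j)=r-\rho$.
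\end{proof}

\begin{proposition}\label{zero}
Suppose that
\begin{equation}\label{Jcond}
J:=nr-E+r^2<Na^{-m}.
\end{equation}
Then there is a finite set $\mathcal J\subset\Z_{\ge0}$ with $\sum_{j\in\mathcal J}j\le J$ such that the $\K$-span of the $Q_j$, $j\in\mathcal J$, contains all polynomials of degree less than $a$.
\end{proposition}

\begin{proof}
Let $\mathcal U$ be the $\K(t)$-span of all the $P_j$, and let $\rho$ be its dimension, so that $1\le\rho\le r$. If some $P_j$ depends linearly on its predecessors, their span is stable under $D$. Hence $P_0,\ldots,P_{\rho-1}$ is a basis of $\mathcal U$. By Lemma \ref{stable}, $\mathcal U$ is stable under every $\partial_i$.

Order the monomials in $Y$ first by total degree and then lexicographically. Let $\Sigma$ be the set of exponents of the leading monomials of the non-zero elements of $\mathcal U$. Then $\#\Sigma=\rho$, and an element of $\mathcal U$ is determined by its coefficients of $Y^\beta$, $\beta\in\Sigma$. If $Z$ has leading monomial $Y^\beta$ with $\beta_i>0$, then $\partial_iZ$ has leading monomial $Y^\beta/Y_i$. Thus $\Sigma$ is a lower set. Writing $[Y^\beta]$ for the coefficient of $Y^\beta$, define
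$$
\Delta(t)=\det\left([Y^\beta]P_j\right)_{0\le j<\rho,\ \beta\in\Sigma}.
$$
This is a non-zero polynomial of degree at most $\rho n+\binom\rho2$.

\emph{The point $t=0$.} The translation $Z(Y)\mapsto Z(Y+y)$ equals $\exp(\sum_iy_i\partial_i)$. It is therefore a unipotent endomorphism of the $\K((t))$-span of $\mathcal U$, and has determinant $1$ there. Consequently
$$
\Delta=\det(R_{j,\beta})_{0\le j<\rho,\ \beta\in\Sigma}.
$$
Lemmas \ref{derivatives} and \ref{lowerset} give
$$
\ord_{t=0}\Delta\ge N\sum_{\beta\in\Sigma}\max\{0,a-|\beta|\}\ge\frac{\rho E}r+N\frac{r-\rho}r.
$$
Comparing with the degree, we obtain
\begin{equation}\label{budget}
\ord_{t=1}\Delta+N\frac{r-\rho}r\le\frac\rho r(nr-E)+\binom\rho2\le nr-E+\binom r2.
\end{equation}

Suppose that some $\beta$ with $|\beta|<a$ is missing from $\Sigma$. Then so are all $\beta+\gamma$ with $|\gamma|\le k-a+1$, and
$$
\frac{r-\rho}r\ge\prod_{i=1}^m\frac{k-a+1+i}{k+i}\ge a^{-m}.
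$$
This contradicts \eqref{budget} and \eqref{Jcond}. So every monomial of degree less than $a$ is a leading monomial of an element of $\mathcal U$. Since our order refines the total degree, $\mathcal U$ contains all polynomials of degree less than $a$.

\emph{The point $t=1$.} Put $\mathcal O=\K[[t-1]]$. Let $\mathcal U_1$ consist of those elements of the $\K((t-1))$-span of $\mathcal U$ whose coefficients lie in $\mathcal O$. It is a saturated submodule of rank $\rho$ of a free $\mathcal O$-module of rank $r$, hence a free direct summand. Its image $U\subset\K[Y]$ under $t\mapsto1$ therefore has dimension $\rho$. Moreover, $U$ contains all polynomials of degree less than $a$.

The module $\mathcal U_1$ is stable under $D$, and $At^2$ is a unit of $\mathcal O$. If $\mathbf Z$ is a basis of $\mathcal U_1$ and $D\mathbf Z=M\mathbf Z$, we can solve $At^2\Omega'=-\Omega M$ over $\mathcal O$ with $\Omega(1)$ the identity matrix. The entries $Z_1,\ldots,Z_\rho$ of $\Omega\mathbf Z$ form a basis of $\mathcal U_1$ with $DZ_i=0$. Write $P=\sum_if_iZ_i$ with $f_i\in\mathcal O$. Then
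$$
P_j=\sum_{i=1}^\rho(\vartheta^jf_i)Z_i,\qquad\vartheta=At^2\frac{\mathrm d}{\mathrm dt}.
$$
It follows that $\det(\vartheta^jf_i)_{0\le j<\rho,\,1\le i\le\rho}$ divides $\Delta$ in $\mathcal O$. In particular, the $f_i$ are linearly independent over $\K$. After a constant change of the basis $Z_i$, we may assume that their orders at $t=1$ are $j_1<\ldots<j_\rho$.

The order of $\vartheta^jf_i$ is at least $j_i-j$, with equality when $j\le j_i$. Hence, by \eqref{budget},
$$
j_1+\ldots+j_\rho\le\ord_{t=1}\Delta+\binom\rho2\le J.
$$
Also, the matrix $\left((\vartheta^{j_h}f_i)(1)\right)_{h,i}$ is triangular with non-zero diagonal. So $Q_{j_1},\ldots,Q_{j_\rho}$ is a basis of $U$, and we may take $\mathcal J=\{j_1,\ldots,j_\rho\}$.
\end{proof}

\section{Estimates for the polynomials and proof of Theorem \ref{gcdthm}}

\begin{proposition}\label{family}
Fix an integer $a>d$, and let $N$ be sufficiently large in terms of $a$. If $1\le T\le\log N$ and $aT\in\Z$, then
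$$
\log G_N\le T^m\log H+\left(1+\frac{m+4}a\right)\frac{dm}{m+1}\cdot\frac{N\log N}T+O_a(T^mN\log2T).
$$
\end{proposition}

\begin{proof}
Take $k=aT-1$, and let $n$ be the least integer with
$$
nr\ge E+\frac N{2a^{m+1}T}.
$$
Then \eqref{params} holds, and
\begin{equation}\label{rbound}
\frac{r'}b\le\frac rb=\prod_{i=0}^{m-1}\frac{aT+i}{a+i}\le T^m.
\end{equation}
In particular $r=O_a((\log N)^m)$. For large $N$ we therefore have
\begin{equation}\label{Jbound}
J\le\frac N{2a^{m+1}T}+r+r^2\le\frac N{a^{m+1}T}.
\end{equation}
So \eqref{Jcond} holds. Let $\mathcal J$ be given by Proposition \ref{zero}, and $S\subseteq\mathcal J$ by Lemma \ref{index}.

We have $n+J+k=O_a(N)$ and $E/(nr-E)=O_a(T)$. Thus \eqref{Bdef} gives
$$
\log B=O_a(TN\log2T).
$$
In a fixed complex embedding, let $L(Z)$ be the sum of the moduli of the coefficients of $Z\in\K[t,Y]$. Then $L(P)\le nr\,n!\,B$. If $Z$ has degree at most $k$ in $Y$, then $L(DZ)\le c_3(\deg_tZ+k)L(Z)$ with a constant $c_3$. Hence
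$$
\house{Q_j}\le nr\,n!\,B\,\bigl(c_3(n+j+k)\bigr)^j.
$$
Every $j\in S$ is at most $J$, so
\begin{equation}\label{Qbound}
\log\house{Q_j}\le(n+j)\log N+O_a(TN\log2T),\qquad j\in S.
\end{equation}

The number $r-r'$ counts the monomials of degrees $k-d+1,\ldots,k$. Therefore
\begin{equation}\label{Sbound}
\#S\le d\binom{k+m-1}{m-1}=\frac{dmr}{k+m}=O_a(T^{m-1}).
\end{equation}
Now $nr\le E+J$, $E=bN(a+m)/(m+1)$, and $k+m\ge aT$. With \eqref{Jbound} we obtain
\begin{equation}\label{sumbound}
\begin{split}
\sum_{j\in S}(n+j)&\le\frac{dm(E+J)}{k+m}+J\le\frac{dmE}{aT}+(d+1)J\\
&\le b\left(1+\frac ma\right)\frac{dm}{m+1}\cdot\frac NT+\frac{(d+1)N}{aT}\\
&\le b\left(1+\frac{m+4}a\right)\frac{dm}{m+1}\cdot\frac NT.
\end{split}
\end{equation}
In the last step we used $d+1\le4dm/(m+1)$.

By Lemma \ref{index},
$$
\log G_N\le N\log(c_1k)+\frac{\log r!}b+\frac{r'}b\log H+\frac1b\sum_{j\in S}\log\house{Q_j}.
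$$
Since $\log r!\le r^2\le N$, the first two terms are $O_a(N\log2T)$. The proposition now follows from \eqref{rbound} and \eqref{Qbound}--\eqref{sumbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gcdthm}]
Since $G_N\le N!$, any bounded range of $N$ is covered by enlarging $C_\varepsilon$. We may thus assume that $N$ is large in terms of $\varepsilon$.

Define $\omega>1$ by $(m+1)\omega^m=m+1+\varepsilon$, and fix $a>d$ with
$$
\left(1+\frac1a\right)\left(1+\frac{m+4}a\right)\le\omega.
$$
Given a real $T\in[1,\log N]$, apply Proposition \ref{family} to $T'=\lfloor aT\rfloor/a$, which satisfies $1\le T'\le T\le(1+1/a)T'$. With a constant $C'_\varepsilon\ge1$, this gives
\begin{equation}\label{realT}
\log G_N\le T^mh+\frac m{m+1}\cdot\frac\Xi T,
\end{equation}
where
$$
h=\log H+C'_\varepsilon N\log\log N,\qquad\Xi=\omega dN\log N.
$$

Now choose $T>0$ so that $T^{m+1}=\Xi/((m+1)h)$. Since $h\ge N$, we have $T^{m+1}\le\omega d\log N$, and so $T\le\log N$. If $T\ge1$, then \eqref{realT} reads $\log G_N\le\Xi/T$. If $T<1$, the same inequality follows from $G_N\le N!$. In both cases
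$$
(\log G_N)^{m+1}\le(m+1)h\,\Xi^m=(m+1+\varepsilon)d^mh\,(N\log N)^m.\qedhere
$$
\end{proof}

\section{Lower bound: proof of Theorem \ref{lowerthm}}

\subsection{Primes at which the form is small}

We first show that a lower bound holds at most primes, when they are weighted by $(\log p)/p$.

\begin{proposition}\label{most}
Let $X\ge\max\{16,\log H\}$. Let $\mathcal E_X$ be the set of primes $p\le X$ such that $\|\Lambda_v\|_v\le p^{-X/p}$ for some $v|p$. Then, with an effective constant $C_1$,
$$
\sum_{p\in\mathcal E_X}\frac{\log p}p\le C_1\psi(X).
$$
\end{proposition}

\begin{proof}
Take $N=\lfloor X\rfloor$. A prime $p\le X$ divides $N!$ at least $\lfloor X/p\rfloor\ge X/(2p)$ times. Hence $\|N!\|_v\le p^{-X/(2\kappa p)}$ for all $v|p$. Every factor in the definition of $G_N$ is at least $1$, so
$$
\log G_N\ge\frac X{2\kappa}\sum_{p\in\mathcal E_X}\frac{\log p}p.
$$
On the other hand, Theorem \ref{gcdthm} with $\varepsilon=1$ gives $\log G_N=O(X\psi(X))$.
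\end{proof}

\subsection{Measure}

\begin{proof}[Proof of Theorem \ref{lowerthm}]
Put $X=\log H$, and note that $1<\log\log X\le\psi(X)$. By \eqref{mertens}, there is a constant $C_2$ such that
\begin{equation}\label{window}
\sum_{xe^{-C_2\psi(X)}<p\le x}\frac{\log p}p>C_1\psi(X)\qquad\text{whenever }x\ge e^{C_2\psi(X)}.
\end{equation}
Take $C=C_2+1$ and $\Psi\le x\le X$. By Proposition \ref{most}, some prime $p$ occurring in \eqref{window} lies outside $\mathcal E_X$. It satisfies $x/\Psi<p\le x$, and for all $v|p$,
$$
-\log\|\Lambda_v\|_v<\frac{X\log p}p\le\frac Xx\,e^{C_2\psi(X)}\log X\le\frac\Psi x\log H.\qedhere
$$
\end{proof}

\subsection{Optimality}

\begin{lemma}\label{box}
There is a constant $c_4$ with the following property. For each positive integer $q$ there is a non-zero $\Phi\in\Z_\K[Y]$ of degree at most $1$ such that $H(\Phi)\le c_4q^{1/(m+1)}$ and $\|\Lambda_v\|_v\le\|q\|_v$ for all $v\in V_0$.
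\end{lemma}

\begin{proof}
Form $\xi$ with $N=q$, and fix an integral basis of $\K$. Consider the polynomials of degree at most $1$ whose coefficients have integer coordinates in $[0,q^{1/(m+1)}]$. There are more than $q^\kappa$ of them, so two take the same value at $\xi$ modulo $q$. Their difference has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{optimal}]
For (i), apply Lemma \ref{box} with $q=N!$, and take $H=c_4N!^{1/(m+1)}$. Then $G_N=N!$. Both $\log G_N$ and $(m+1)\log H$ are asymptotic to $N\log N$ as $N\to\infty$, which proves the claim.

For (ii), put $s=\lfloor\log H/(2x)\rfloor\ge\log H/(4x)$ and $q=\prod_{p\le x}p^s$. By \eqref{mertens} we have $q\le H$. The polynomial of Lemma \ref{box} thus has height at most $c_4H^{1/2}\le H$ for large $H$. If $p\le x$ and $v|p$, then $\|\Lambda_v\|_v\le2^{-s/\kappa}\le H^{-1/(6\kappa x)}$.
\end{proof}

\section{Corollaries and examples}\label{sec:cor}

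\subsection{Almost all primes}

For a fixed polynomial, the order of $\Lambda_v$ is $p^{o(1)}$ above almost every prime $p$.

\begin{corollary}\label{almostall}
Fix $\Phi$ and a real number $\theta>\frac m{m+1}$. Outside a set of primes with finite reciprocal sum, we have
$$
\|\Lambda_v\|_v>p^{-\exp\left((\log p)^\theta\right)}\qquad\text{for all }v|p.
$$
\end{corollary}

\begin{proof}
We may assume $\theta<1$. Let $s$ be a large power of $2$. Cover $]s,2s]$ by at most $2s^{1-\theta}$ intervals $]z-s^\theta,z]$ with $s<z\le3s$. Suppose that $p$ is an exceptional prime and that $\log p$ lies both in $]s,2s]$ and in $]z-s^\theta,z]$. For $X=e^z$ we then have $X/p<\exp(s^\theta)<\exp((\log p)^\theta)$, so $p\in\mathcal E_X$. By Proposition \ref{most}, the exceptional primes with $s<\log p\le2s$ have reciprocal sum
$$
O\left(s^{-1}\cdot s^{1-\theta}\cdot s^{\frac m{m+1}}\log s\right)=O\left(s^{\frac m{m+1}-\theta}\log s\right).
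$$
This is summable over the powers of $2$.
\end{proof}

\subsection{The field of rationals}

With $\K=\Q$ and $m=d=1$, Theorem \ref{gcdthm} takes the following form.

\begin{corollary}
Let $\alpha\in\Z\setminus\{0\}$ and $\varepsilon>0$. For all $N\ge3$ and all integers $\lambda_0,\lambda_1$ with $0<\max\{|\lambda_0|,|\lambda_1|\}\le H$,
$$
\log\gcd\left(N!,\ \lambda_0+\lambda_1\sum_{l<N}l!\alpha^l\right)\le\sqrt{(2+\varepsilon)N\log N\log H}+O_{\alpha,\varepsilon}\left(N\sqrt{\log N\log\log N}\right).
$$
\end{corollary}

\begin{example}
Kurepa \cite{Kurepa} conjectured that $\gcd(N!,\,0!+1!+\ldots+(N-1)!)=2$ for all $N\ge2$. The Pad\'e bound \eqref{padebound} shows that this number is at most $N!^{1/2+o(1)}$. The corollary gives
$$
\gcd\bigl(N!,\,0!+1!+\ldots+(N-1)!\bigr)\le\exp\left(O\bigl(N\sqrt{\log N\log\log N}\bigr)\right)=N!^{o(1)}.
$$
\end{example}

\subsection{Linear recurrences}

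The following series was considered in \cite{Seppala}.

\begin{example}
Let $f_l$ be the Fibonacci numbers, and let $\lambda_0,\lambda_1\in\Z$, $\lambda_1\ne0$. Take $\K=\Q(\sqrt5)$, $\alpha_{1,2}=(1\pm\sqrt5)/2$, and $\Phi=\sqrt5\lambda_0+\lambda_1(Y_1-Y_2)$. By Binet's formula,
$$
\Lambda_v=\sqrt5\left(\lambda_0+\lambda_1\sum_{l=0}^\infty l!f_l\right).
$$
Fix $\theta>2/3$. By Corollary \ref{almostall}, outside a set of primes with finite reciprocal sum, the $p$-adic integer $\lambda_0+\lambda_1\sum_ll!f_l$ has order less than $2\exp((\log p)^\theta)$.
\end{example}

\subsection{Arithmetic progressions}

The last result needs neither the Riemann hypothesis nor a lower bound on the number of classes.

\begin{theorem}
Let $R$ be the set of primes in a non-empty union of reduced residue classes modulo $q$, and let $\delta$ be its density among the primes.
\begin{enumerate}
\item[(i)] In Theorem \ref{lowerthm} one may require $p\in R$, with $C$ depending also on $q$.
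\item[(ii)] Let $\varepsilon>0$, let $H$ be sufficiently large in terms of $\varepsilon$ and $q$, and put
$$
N=\left\lceil\frac{(m+1+\varepsilon)d^m}{\delta^{m+1}}\cdot\frac{\log H}{\log\log H}\right\rceil.
$$
Then $\|\Lambda_v\|_v>\|N!\|_v$ for some prime $p\in R$, $p\le N$, and some $v|p$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Mertens' theorem for arithmetic progressions \cite[Corollary 4.12]{MV},
\begin{equation}\label{mertensAP}
\sum_{p\le x,\ p\in R}\frac{\log p}p=\delta\log x+O_q(1).
\end{equation}
Hence \eqref{window} remains true with the sum restricted to $R$, if $C_2$ is enlarged. This proves (i).

Suppose that (ii) fails. Then \eqref{mertensAP} and \eqref{mertens} give
$$
\log G_N\ge\sum_{p\le N,\ p\in R}\left\lfloor\frac Np\right\rfloor\log p=\delta N\log N+O_q(N).
$$
Since $N\log\log N=o(\log H)$, Theorem \ref{gcdthm} with $\varepsilon/2$ in place of $\varepsilon$ yields
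$$
\left(\delta^{m+1}+o(1)\right)N\log N\le\left(m+1+\frac\varepsilon2+o(1)\right)d^m\log H.
$$
The left side is asymptotic to $(m+1+\varepsilon)d^m\log H$, a contradiction for large $H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCY} D. Bertrand, V. G. Chirski\u\i, J. Yebbou: Effective estimates for global relations on Euler-type series, \emph{Ann. Fac. Sci. Toulouse Math.} (6) 13 (2004), 241--260.

\bibitem{Chirskii1989} V. G. Chirski\u\i: Non-trivial global relations, \emph{Moscow Univ. Math. Bull.} 44 (1989), no. 5, 41--44.

\bibitem{Chirskii1990} V. G. Chirski\u\i: Global relations, \emph{Math. Notes} 48 (1990), 795--798.

\bibitem{Chudnovsky} G. V. Chudnovsky: On some applications of Diophantine approximations, \emph{Proc. Nat. Acad. Sci. U.S.A.} 81 (1984), 1926--1930.

\bibitem{DHK} S. David, N. Hirata-Kohno, M. Kawashima: Linear independence of values of hypergeometric functions and arithmetic Gevrey series, arXiv:2511.06534.

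\bibitem{EMS2019} A.-M. Ernvall-Hyt\"onen, T. Matala-aho, L. Sepp\"al\"a: Euler's divergent series in arithmetic progressions, \emph{J. Integer Seq.} 22 (2019); arXiv:1809.03859.

\bibitem{EMS2023} A.-M. Ernvall-Hyt\"onen, T. Matala-aho, L. Sepp\"al\"a: Euler's factorial series, Hardy integral, and continued fractions, arXiv:2111.13649.

\bibitem{FR} S. Fischler, T. Rivoal: Rational approximations to values of $E$-functions, arXiv:2312.12043.

\bibitem{Kurepa} D. Kurepa: On the left factorial function $!n$, \emph{Math. Balkanica} 1 (1971), 147--153.

\bibitem{Lang} S. Lang: Introduction to Transcendental Numbers, Addison-Wesley, Reading, 1966.

\bibitem{MZ} T. Matala-aho, W. Zudilin: Euler's factorial series and global relations, \emph{J. Number Theory} 186 (2018), 202--210.

\bibitem{MV} H. L. Montgomery, R. C. Vaughan: Multiplicative Number Theory I. Classical Theory, Cambridge University Press, Cambridge, 2007.

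\bibitem{Palojarvi} N. Paloj\"arvi: Explicit results for Euler's factorial series in arithmetic progressions under GRH, arXiv:2208.00294.

\bibitem{Seppala} L. Sepp\"al\"a: Euler's factorial series at algebraic integer points, \emph{J. Number Theory} 206 (2020), 250--281; arXiv:1809.10997.

\bibitem{Shidlovskii} A. B. Shidlovskii: Transcendental Numbers, de Gruyter, Berlin, 1989.

\bibitem{Vaananen} K. V\"a\"an\"anen: On Pad\'e approximations and global relations of some Euler-type series, \emph{Int. J. Number Theory} 14 (2018), 2303--2315.

\end{thebibliography}
\end{document}
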